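# Symmetry Depth of Second Harmonic Generation at Arbitrary Surfaces of Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many atomic layers fix the selection rules of second harmonic generation at a magnetic surface of any orientation. For a crystal with $n$ atoms per magnetic cell, $n+1$ layers suffice, and this is optimal. For $n$-sublattice antiferromagnets on a Bravais lattice we find the exact maximum for every $n$, for both collinear and general order. Two layers suffice at every surface for all fcc orders of types I, II and III, including multi-$q$ order. They can fail to suffice for four noncollinear or six collinear sublattices.

PACS: 78.20.Ls, 75.30.Pd, 75.50.Ee, 42.65.-k

## I. Introduction

Second harmonic generation (SHG) detects magnetic order through the loss of symmetry that the order causes. In a centrosymmetric material its electric dipole part comes from the surface. It was therefore proposed as a probe of surface ferromagnetism [1] and later of surface antiferromagnetism [2]. Trzeciecki, Dähn and Hübner [3] and Trzeciecki and Hübner [4] tabulated the tensor $\chi^{(2\omega)}_{el}$ for collinear spin configurations of the (001), (110) and (111) surfaces of fcc crystals. The main conclusion of Ref. [4] is that two atomic layers settle the selection rules of a cubic two-sublattice antiferromagnet, and that the spins of the second layer are irrelevant at (111).

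The number of layers matters in practice, since a model slab that is too thin may forbid tensor elements that the real surface allows. Later work classifies surface magnetization [5] and surface altermagnetism [6–8] starting from the bulk group. The symmetry of finite stacks has also been followed as a function of thickness [9,10]. The closest statement to ours is that of Pizzi *et al.* [9]: a regular stack of identical layers has only bulk symmetries once it contains a primitive period. To our knowledge, no optimal thickness is known for general magnetic structures.

Here we find this thickness for all surface orientations. Section II A treats arbitrary crystals, and Sec. II B gives the exact answer for antiferromagnets on Bravais lattices. Section II C extends the two-layer rule to multi-$q$ order and treats incommensurate order. Section II D finds all fcc surfaces at which the spins of the second layer matter.

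The main tool is the periodicity theorem of Fine and Wilf [11], which we extend from sequences to crystals. Its multidimensional versions [12] concern functions on a fixed lattice, whereas here the atomic positions and cells may differ. Deducing global symmetry from a finite region is also the theme of the local theory of Delone sets [13], which uses spherical clusters.

## II. Results

We first fix the terms. A "crystal" $Y$ is a discrete, triply periodic set of atoms, each carrying a species and a spin vector, which may be zero. Let $M$ be the lattice of all translations that preserve $Y$, spins included. Let $n$ be the number of atoms in its primitive cell.

The surface is parallel to a lattice plane and has normal $z$. A "layer" consists of all atoms at one height, and $Y_0,Y_1,\dots$ are the layers counted from the surface. Equality of layers means equality of positions, species and spins. Write $M=M_\parallel\oplus\mathbb Z\mathbf m$, where $M_\parallel$ lies in the plane and $\mathbf m$ points into the crystal. Then

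$$Y_{j+p}=Y_j+\mathbf m,\qquad n=w_0+\dots+w_{p-1},\tag{1}$$

where $p$ is the number of layers per period and $w_j$ is the number of atoms of $Y_j$ per cell of $M_\parallel$. Two facts follow at once.

**(F1)** An in-plane translation that preserves $p$ consecutive layers belongs to $M_\parallel$.

**(F2)** If $Y_j$ is preserved by an in-plane translation outside $M_\parallel$, then $w_j\ge2$.

An "operation" $\gamma=(g,\mathbf t,\theta)$ acts by

$$\mathbf r\to g\mathbf r+\mathbf t,\qquad \mathbf S\to\theta\det(g)\,g\mathbf S .$$

Here $g$ is orthogonal and fixes the normal, $\mathbf t$ lies in the plane, and $\theta=-1$ denotes time reversal. We use the following notation.

- $G_N$ is the group of operations that preserve $Y_0,\dots,Y_{N-1}$.
- $H_N$ is the group of the $g$ that occur in $G_N$ with $\theta=+1$.
- $V_N$ is the space of tensors $\chi_{ijk}=\chi_{ikj}$ invariant under $H_N$. These are the tensors allowed by the method of Refs. [3,4].

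The index $\infty$ refers to the semi-infinite crystal. The "depth" $D$ is the least $N\ge1$ with $G_N=G_\infty$. The "SHG depth" $D_\chi$ is the least $N\geq1$ with $V_N=V_\infty$. Clearly $D_\chi\le D$.

We prove the upper bounds for $D$ and the lower bounds for $D_\chi$, so each optimal bound holds for both. The upper bounds use only that spins transform by a site-independent invertible linear map. They therefore also apply to the spin groups of Refs. [6–8].

The lower bounds rest on one selection rule.

**(F3)** If $2_z\in H_N$ but $2_z\notin H_\infty$, then $D_\chi>N$.

Indeed, in $V_N$ all elements with an odd number of in-plane indices vanish. The group $H_\infty$ is $1$, $m$, $3$ or $3m$. With $x$ in a mirror plane, if there is one, each of these groups allows $\chi_{xxx}=-\chi_{xyy}=-\chi_{yxy}=-\chi_{yyx}\neq0$.

### A. Arbitrary crystals

The theorem of Fine and Wilf [11] reads as follows. Two infinite sequences with periods $n$ and $n'$ that agree in their first $n+n'-\gcd(n,n')$ terms are identical, and have period $\gcd(n,n')$. The number of terms cannot be reduced. For crystals we obtain the following.

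**Theorem 1.** *Let $Y$ and $Y'$ be crystals with $n$ and $n'$ atoms in a cell, not necessarily primitive. If their first*

$$N=n+n'-\gcd(n,n')+1$$

*layers coincide, then all their layers coincide. This number is optimal for every $n$ and $n'$.*

*Proof.* Since $\gcd(cn,n')\le c\gcd(n,n')$, replacing $n$ by a multiple does not decrease $N$, and likewise for $n'$. We may thus take both cells primitive. As $N>\max(p,p')$, (F1) gives $M_\parallel=M'_\parallel$.

*Shapes of the layers.* Let $\sigma_j$ be the class of $Y_j$ under spatial translations. It determines $w_j$. Form a sequence by writing, for $j=0,1,\dots$ in turn, the symbols

$$(\sigma_j,1),\dots,(\sigma_j,w_j).$$

This sequence has period $n$, and the one formed from $Y'$ has period $n'$. They share at least $N$ initial terms. Hence they are identical and have period $\nu=\gcd(n,n')$.

A symbol with second entry 1 marks the start of a layer. The first $\nu$ symbols therefore make up a whole number $d$ of layers, and

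$$\sigma'_j=\sigma_j=\sigma_{j+d},\qquad \nu=w_0+\dots+w_{d-1},\qquad p=Pd,\qquad p'=P'd .$$

Here $P=n/\nu$ and $P'=n'/\nu$ are coprime. With $R=P+P'-1$ we have $N=R\nu+1$.

*Positions of the layers.* For $0\le i<d$, let $T_i\supseteq M_\parallel$ be the group of translations preserving $Y_i$. Define $\mathbf x_s,\mathbf x'_s\in\mathbb R^3/T_i$ by

$$Y_{i+sd}=Y_i+\mathbf x_s,\qquad Y'_{i+sd}=Y_i+\mathbf x'_s .$$

By Eq. (1), $\mathbf x_{s+P}=\mathbf x_s+\mathbf m$ and $\mathbf x'_{s+P'}=\mathbf x'_s+\mathbf m'$.

We claim that $\mathbf u=P'\mathbf m-P\mathbf m'$ lies in every $T_i$. Otherwise take the first $i$ with $\mathbf u\notin T_i$. Then $\mathbf u\notin M_\parallel$, and $\mathbf u$ preserves the layers $0,\dots,i-1$. By (F2), $\nu\ge d+i$, so

$$i+Rd\le R\nu=N-1 .$$

Thus $\mathbf x_s=\mathbf x'_s$ for $0\le s\le R$. The increments $\mathbf x_{s+1}-\mathbf x_s$ and $\mathbf x'_{s+1}-\mathbf x'_s$ have periods $P$ and $P'$ and agree in $R$ terms. By the Fine–Wilf theorem they agree everywhere, and so do $\mathbf x_s$ and $\mathbf x'_s$. Taking $s=PP'$ gives $\mathbf u\in T_i$, a contradiction.

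Now choose integers with $\alpha P+\beta P'=1$, and put $\boldsymbol\delta=\alpha\mathbf m+\beta\mathbf m'$. Since $\mathbf u\in T_i$, we have $P\boldsymbol\delta=\mathbf m$ and $P'\boldsymbol\delta=\mathbf m'$ modulo $T_i$. So $\mathbf x_s-s\boldsymbol\delta$ and $\mathbf x'_s-s\boldsymbol\delta$ have periods $P$ and $P'$. They agree for $0\le s<R$, because $Rd<N$. Hence they are identical for every $i$, and all layers coincide.

*Optimality.* Take two different sequences of positive numbers with periods $n$ and $n'$ that agree in their first $N-2$ terms. Use them as the spacings of identical square nets stacked directly above one another. The two crystals differ but share $N-1$ layers. ∎

When the second crystal is an image of the first, we can locate the layer at which they part.

**Lemma.** *Let $\gamma\in G_p$ and $\mathbf u=\mathbf m-g\mathbf m$.*

*(i) We have $gM_\parallel=M_\parallel$. If $\mathbf u\in M_\parallel$, then $\gamma\in G_\infty$.*

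*(ii) If $\mathbf u\notin M_\parallel$, let $j<p$ be the first layer not preserved by $\mathbf u$. Then $\gamma$ lies in $G_{p+j}$ but not in $G_{p+j+1}$.*

*(iii) If in (ii) $g=2_z$ and $\theta=+1$, so that $\mathbf u=2\mathbf m_\parallel$, then $D_\chi\ge p+j+1$.*

*Proof.* The equality $gM_\parallel=M_\parallel$ and the existence of $j$ follow from (F1). Whenever $\gamma Y_i=Y_i$, Eq. (1) gives

$$\gamma Y_{i+sp}=Y_i+s\,g\mathbf m=Y_{i+sp}-s\mathbf u .\tag{2}$$

This proves (i) and (ii). The vector $\mathbf u$ does not depend on $\mathbf t$. By Eq. (2), therefore, no operation with $g=2_z$ preserves both $Y_j$ and $Y_{p+j}$ in case (iii). Now apply (F3). ∎

**Theorem 2.** *Every surface of every crystal has $D\le\min(2p,\,n+1)$. For each $n$ there is a crystal with $D_\chi=n+1$. For even $n$ it can be taken to be a collinear antiferromagnet.*

*Proof.* The Lemma gives $D\le2p$. Theorem 1, applied to $Y$ and $\gamma Y$, gives $D\le n+1$.

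For the example, stack $n$ nets $\mathbb Z^2$ directly above one another at equal spacing, with spins along $+z$ and $-z$ in alternate layers. Repeat this block with $\mathbf m_\parallel=(\frac14,0)$ and a different spacing between blocks. Then $p=n$, and part (iii) of the Lemma applies with $j=0$. ∎

### B. Antiferromagnets on a Bravais lattice

Let the atoms now be identical and occupy a Bravais lattice $\Lambda=\Lambda_0\oplus\mathbb Z\mathbf c$, where $\Lambda_0$ is the net of the top layer. Then $n$ is the number of magnetic sublattices, and

$$n=pa,\qquad a=[\Lambda_0:M_\parallel],\qquad \mathbf m=p\mathbf c+\mathbf v,\quad \mathbf v\in\Lambda_0 .$$

**(F4)** An operation that preserves the sites of the first two layers is a symmetry of $\Lambda$.

Indeed, it has $\mathbf t\in\Lambda_0$, $g\Lambda_0=\Lambda_0$ and $g\mathbf c-\mathbf c\in\Lambda_0$.

Every symmetry of the fcc lattice preserves its octahedral holes. The upper bounds below thus also hold for undistorted rock-salt compounds such as NiO, with only the cation layers counted.

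**Theorem 3.** *Consider all spin structures with $n\ge2$ sublattices and zero total moment, on all Bravais lattices and at all surfaces. The maximum of $D$, and also of $D_\chi$, is*

$$\Delta(n)=\begin{cases}n,& n\equiv2 \pmod 4,\\ n-1,&\text{otherwise.}\end{cases}$$

*For collinear spins of equal length, where $n$ is even, the maximum is*

$$\Delta_{\rm col}(n)=\begin{cases}n,& n\equiv2\pmod 4,\\ 2n/3-1,& n\equiv0\pmod{12},\\ n/2,& n\equiv4,8\pmod{12}.\end{cases}$$

*All these maxima are attained at the fcc (001) surface with spins of equal length.*

For $n=2,4,6,8,10,12$ the collinear values are $2,2,6,4,10,7$. The two-layer rule therefore holds for all collinear, equal-moment antiferromagnets with two or four sublattices, and first fails for six. For noncollinear order it first fails at $n=4$.

*Proof of the upper bounds.* We distinguish four cases.

*Case $a=1$.* Each layer carries a single spin vector $\mathbf S_j$. By (F4), an element of $G_2$ belongs to $G_\infty$ as soon as its action on spins fixes every $\mathbf S_j$. If it fixes $\mathbf S_0,\dots,\mathbf S_{n-2}$, it also fixes $\mathbf S_{n-1}$, which is minus their sum. Hence $D\le\max(2,n-1)$. In the collinear case $\mathbf S_j=\pm\mathbf S_0$, so $D\le2$.

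*Case $a=2$.* If $p$ is odd, then $n\equiv2\pmod4$ and $D\le2p=n$. If $p$ is even, take $\gamma\in G_p$. By (F4) and the Lemma, $g$ preserves both $\Lambda_0$ and $M_\parallel$. It therefore acts trivially on the two-element group $\Lambda_0/M_\parallel$. Also $2\Lambda_0\subseteq M_\parallel$. Both terms of

$$\mathbf u=p(\mathbf c-g\mathbf c)+(\mathbf v-g\mathbf v)$$

thus lie in $M_\parallel$, and $D\le p=n/2$.

*Case $a=3$.* In general $D\le2p=2n/3$. In the collinear case $p$ is even. Let $\gamma\in G_p$ have $\mathbf u\notin M_\parallel$. By (F4), $\mathbf u\in\Lambda_0$, so $\mathbf u$ generates $\Lambda_0/M_\parallel$. The layers that it preserves are then exactly the ferromagnetic ones.

These have moment $\pm3$ per cell, in units of one spin, while the others have moment $\pm1$. A single layer of the latter kind cannot be compensated, so each period contains at least two. Hence $j\le p-2$ in the Lemma, and $D\le2p-1=2n/3-1$.

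*Case $a\ge4$.* Here $D\le2p\le n/2$.

All the general bounds are at most $\Delta(n)$. For collinear order with $4\mid n$, every case gives $D\le n/2$ except $a=3$. That case requires $12\mid n$, and then $2n/3-1>n/2$. This gives $\Delta_{\rm col}(n)$.

*Proof of the lower bounds.* In units of the nearest-neighbor distance, fcc (001) layers alternate between the integer net $\mathbb Z^2$ and the half-integer net $(\mathbb Z+\frac12)^2$. Either may be on top. Take all spins along $\pm z$, with signs that depend only on $x$, in the following patterns.

- $F_\pm$, on either net: all signs are $\pm$.
- $A$, on the integer net: the sign is $(-1)^x$.
- $B$, on the half-integer net: $+$ at $x\equiv\pm\frac12$ and $-$ at $x\equiv\pm\frac32$, modulo 4.
- $C_+$, on the integer net: $-$ at $x\equiv0$ and $+$ at $x\equiv\pm1$, modulo 3.
- $C_-$, on the half-integer net: $+$ at $x\equiv\frac32$ and $-$ at $x\equiv\pm\frac12$, modulo 3.

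Each pattern is invariant under $2_z$ about the origin. Table I lists the first $p$ layers of four structures, which are continued by Eq. (1).

**Table I.** Collinear fcc (001) structures of maximal depth. The index $j$ is the first layer not preserved by the translation $2\mathbf m_\parallel$.

| $n$ | $a$ | $p$ | layers $0,\dots,p-1$ | $\mathbf m_\parallel$ | $j$ | $p+j+1$ |
|---|---|---|---|---|---|---|
| $2 \bmod 4$ | 2 | $n/2$ | $(F_+F_-)^{(p-1)/2}A$ | $(\frac12,\frac12)$ | $p-1$ | $n$ |
| $4 \bmod 8$ | 4 | $n/4$ | $(F_+F_-)^{(p-1)/2}B$ | $(\frac12,\frac12)$ | $p-1$ | $n/2$ |
| $0 \bmod 8$ | 4 | $n/4$ | $A(F_+F_-)^{(p-2)/2}B$ | $(1,0)$ | $p-1$ | $n/2$ |
| $0 \bmod 12$ | 3 | $n/3$ | $(F_+F_-)^{(p-2)/2}C_+C_-$ | $(1,0)$ | $p-2$ | $2n/3-1$ |

In each row the total moment vanishes. The vector $\mathbf m$ is an fcc translation, since $\mathbf m_\parallel$ is half-integer for odd $p$ and integer for even $p$. The last pattern occurs once per period and has period $a$ along $x$, so the primitive cell has exactly $n=pa$ sites. Part (iii) of the Lemma bounds $D_\chi$ from below by the last column. This proves the result for $\Delta_{\rm col}$, and for $\Delta$ when $n\equiv2\pmod4$.

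For the remaining $n\ge3$, use ferromagnetic layers with period $n$. Give the first $n-2$ layers unit spins along $+z,-z,+z,\dots$. Give the last two the spins $(\pm1,0,0)$ if $n$ is even, and $(\pm\frac{\sqrt3}{2},0,-\frac12)$ if $n$ is odd. The total moment is zero. We have $2_z\in H_{n-2}$ but $2_z\notin H_{n-1}$, so (F3) gives $D_\chi\ge n-1$. ∎

The six-sublattice structure in the first row shows that one full magnetic period need not be enough. It has $p=3$, yet elements with an odd number of in-plane indices are forbidden for five layers and are first allowed for six.

### C. Multi-$q$ and incommensurate order

Many structures have a large cell but few wave vectors. Let

$$\mathbf S(\mathbf r)=\sum_{\mathbf q\in Q}\mathbf S_{\mathbf q}e^{i\mathbf q\cdot\mathbf r},\qquad\mathbf r\in\Lambda ,$$

with $Q$ finite. We do not assume that $\mathbf S$ is periodic. The sign $\equiv$ between wave vectors means equality modulo the reciprocal lattice.

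Let $\mathcal P$ be the group of point symmetries of $\Lambda$ that fix the normal. For $g\in\mathcal P$, count the inequivalent vectors of $Q\cup gQ$ that project onto a given point of the surface Brillouin zone. Let $\mu$ be the largest such count over all points and all $g$.

**Theorem 4.** *We have $D\le\max(2,\mu)$. In particular:*

*(a) Every fcc structure of type I, II or III, single-$q$ or multi-$q$, has $D\le2$ at every surface.*

*(b) Every single-$q$ structure, $Q=\{\mathbf q,-\mathbf q\}$, on a Bravais lattice has $D\le4$, whatever its period. The value $D_\chi=4$ occurs.*

*Proof.* We use the Vandermonde argument familiar from Prony's method. Let $\gamma$ preserve the first $\max(2,\mu)$ layers. By (F4), $g\in\mathcal P$, so $\gamma\mathbf S-\mathbf S$ is a sum of waves with vectors in $Q\cup gQ$ and some amplitudes $\mathbf A_{\mathbf q}$.

Waves with different projections are linearly independent on $\Lambda_0$. For each projection we therefore have

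$$\sum_{\mathbf q}\mathbf A_{\mathbf q}\,\bigl(e^{i\mathbf q\cdot\mathbf c}\bigr)^j=0,\qquad j=0,\dots,\mu-1 .$$

The sum has at most $\mu$ terms, and the numbers $e^{i\mathbf q\cdot\mathbf c}$ in it are distinct. Hence all $\mathbf A_{\mathbf q}$ vanish, and $\gamma\in G_\infty$.

(a) Let $\mathbf b$ be a shortest reciprocal lattice vector normal to the surface. Vectors with the same projection differ by $s\mathbf b$, with $s$ real modulo 1. Among these differences only $\mathbf b/2$ has order two.

In cubic axes, the reciprocal lattice of fcc consists of the integer triples whose entries are all even or all odd. The vectors of type I are $\mathbf X_1=(1,0,0)$, $\mathbf X_2=(0,1,0)$ and $\mathbf X_3=(0,0,1)$. Those of type II are $\frac12(1,\pm1,\pm1)$. All satisfy $2\mathbf q\equiv0$, so two of them with the same projection differ by $\mathbf b/2$. Thus $\mu\le2$, even for mixtures of the two types.

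Type III has the six vectors $\pm\mathbf W_\alpha$, where $\mathbf W_1=(\frac12,1,0)$ and the others are its cyclic permutations. They satisfy $2\mathbf W_\alpha\equiv\mathbf X_\alpha$. If $\mathbf W_\alpha$ and $-\mathbf W_\alpha$ share a projection, then $\mathbf b/2\equiv\mathbf X_\alpha$. If two vectors with different indices share one, doubling their difference shows that $\mathbf b/2$ is the $\mathbf X$ with the third index. Any three vectors with one projection would thus identify $\mathbf b/2$ with two different $\mathbf X$. Again $\mu\le2$.

(b) Here $Q\cup gQ$ has at most four elements. For the example, let layer $j$ of fcc (001) have the sites $\mathbb Z^2+j(\frac12,\frac12)$, and take

$$\mathbf S=\hat{\mathbf z}\,(-1)^{x-j/2}\sin[\kappa(j-1)],\qquad \sin2\kappa\neq0 .$$

The operation $(2_z,\mathbf t,+1)$ with $\mathbf t\in\mathbb Z^2$ multiplies the spins of layer $j$ by $(-1)^{t_x+j}$. For $\mathbf t=0$ it preserves the layers 0, 1 and 2, since layer 1 carries no moment. No $\mathbf t$ preserves both layer 0 and layer 3. By (F3), $D_\chi\ge4$. ∎

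### D. (hkl) bilayers of two-sublattice fcc antiferromagnets

We return to the structures of Ref. [4]. They are $\mathbf S(\mathbf r)=\mathbf e\,e^{i\mathbf q\cdot\mathbf r}$, with $\mathbf q$ of type I or II, and we allow any spin direction $\mathbf e$. By Theorem 4 the bilayer has the full surface symmetry, which is found in the standard way.

An operation with $g\in\mathcal P$ and $\mathbf t\in\Lambda_0$ preserves $\mathbf S$ exactly when

$$g\mathbf q\equiv\mathbf q,\qquad \theta\det(g)\,e^{i\mathbf q\cdot\mathbf t}\,g\mathbf e=\mathbf e .$$

If $\mathbf q\equiv\mathbf b/2$, the layers are ferromagnetic and $e^{i\mathbf q\cdot\mathbf t}=1$. Otherwise they are compensated, and this factor takes both signs. With $K=\{g\in\mathcal P: g\mathbf q\equiv\mathbf q\}$ we obtain

$$H_\infty=\begin{cases}\{g\in K:\ \det(g)\,g\mathbf e=\mathbf e\},&\mathbf q\equiv\mathbf b/2,\\ \{g\in K:\ g\mathbf e=\pm\mathbf e\},&\text{otherwise.}\end{cases}\tag{3}$$

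For coprime Miller indices, $\mathbf b=(h,k,l)$ if all three are odd, and $\mathbf b=2(h,k,l)$ otherwise. Table II lists $K$.

**Table II.** The group $K$ for all fcc surfaces, up to cubic symmetry. Subscripts give mirror planes. An unlabeled $m$ is the mirror of $\mathcal P$ that contains $\mathbf q$.

| surface | $\mathcal P$ | $K$, type I | $K$, type II |
|---|---|---|---|
| (001) | $4mm$ | $\mathbf X_3$: $4mm$; others: $mm2$ | $m$ |
| (110) | $mm2$ | $\mathbf X_3$: $mm2$; others: $m_{001}$ | $\frac12(1,1,\pm1)$: $m_{1\bar10}$; others: $2$ |
| (111) | $3m$ | $m$ | $\frac12(1,1,1)$: $3m$; others: $m$ |
| other $(h0l)$ | $m_{010}$ | $m_{010}$ | $1$ |
| other $(hhl)$ | $m_{1\bar10}$ | $\mathbf X_3$: $m_{1\bar10}$; others: $1$ | $\frac12(1,1,\pm1)$: $m_{1\bar10}$; others: $1$ |
| all others | $1$ | $1$ | $1$ |

At (110) the vector $\mathbf X_3\equiv\mathbf b/2$ gives ferromagnetic layers. A (110) bilayer with compensated layers therefore has a point group of order at most two. This disagrees with the entry $mm2$ given in Ref. [4] for its configurations i$_a$) and i$_b$).

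We can now decide for which surfaces the observation of Ref. [4] on (111) remains true.

**Theorem 5.** *Remove the spins of the second layer of the bilayer, keeping its sites. This changes the allowed tensor of some two-sublattice fcc antiferromagnet if and only if the surface is equivalent to $(hhl)$ with $h+l$ odd, or to $(h0l)$ with $h$ and $l$ both odd.*

*Proof.* By (F4), the operations are still lattice symmetries. They now have to preserve only the spins of the top layer. The condition $g\mathbf q\equiv\mathbf q$ is thereby weakened to $g\mathbf q-\mathbf q\equiv0$ or $\mathbf b/2$. In the second alternative the top layer is compensated. So the point group grows exactly when some $g\in\mathcal P$ satisfies

$$g\mathbf q-\mathbf q\equiv\mathbf b/2,\qquad g\mathbf e=\pm\mathbf e .\tag{4}$$

The groups $1$, $m$, $2$, $3$, $mm2$, $3m$, $4$ and $4mm$ allow 18, 10, 8, 6, 5, 4, 4 and 3 independent tensor elements, respectively. Any growth of the group therefore changes the allowed tensor.

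Taking $\mathbf e$ along the normal meets the second condition in Eq. (4). The difference $g\mathbf q-\mathbf q$ is always zero or of type I. The cases for the first condition are as follows.

- If all indices are odd, then $\mathbf b/2$ is of type II, and there is no solution.
- For $(hhl)$ with $h+l$ odd, $\mathbf b/2\equiv\mathbf X_3$. The mirror $m_{1\bar10}$ and $\mathbf q=\mathbf X_1$ give a solution.
- For $(h0l)$ with $h$ and $l$ odd, $\mathbf b/2\equiv\mathbf X_2$. The mirror $m_{010}$ and any $\mathbf q$ of type II give a solution.
- For the remaining $(h0l)$, $\mathbf b/2$ is $\mathbf X_1$ or $\mathbf X_3$. The only nontrivial element of $\mathcal P$ is $m_{010}$, which shifts $\mathbf q$ by $0$ or $\mathbf X_2$. There is no solution.
- For all other surfaces $\mathcal P$ is trivial, and there is no solution. ∎

## III. Conclusion

The SHG selection rules of any surface of a magnetic crystal are fixed by $n+1$ atomic layers, and no smaller number works for all crystals. For antiferromagnets on a Bravais lattice the exact numbers are $\Delta(n)$ and $\Delta_{\rm col}(n)$. The two-layer rule of Ref. [4] extends to all surfaces and to all fcc orders of types I, II and III, but not to antiferromagnets in general. Its (111) statement extends to every surface with three odd Miller indices, among others.

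These results concern ideal terminations and say which tensor elements may be nonzero. The size of an element that is first allowed by a deep layer requires an electronic calculation. The extremal structures above are not claimed to be ground states of particular materials.
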